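\documentclass[12pt,fleqn]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}%
{~\hspace{\fill}~$\Box$\endtrivlist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A local--global problem for linear \\
differential equations in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. \begin{footnotesize} Let $M$ be a differential module, with
arbitrary singularities, over a complex function field $K$ in $n$ variables.
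The space $lgl^i(M)$ consists of the de Rham classes of degree $i$ which vanish
in every divisorial completion of $K$. For $n=1$ its dimension is finite by a
theorem of van der Put and Reversat. We show that finiteness holds for all
modules over $K$ if and only if $n\leq 2$. For $n\geq 3$ it fails for an
explicit module of rank one. Further $lgl^i(M)=0$ if $i\leq 2$ and $i<n$. This
is deduced from a Noether--Lefschetz theorem for differential modules.
\end{footnotesize}

\section{Introduction}

Differentials of the second kind on a curve, double integrals of the second
kind on a surface and inhomogeneous linear differential equations lead to the
same question. If an equation is solvable along every divisor, is it solvable
by rational functions? For a differential module $M$ over the function field of
a complex curve, van der Put and Reversat introduced the space $lgl(M)$ of the
locally solvable equations modulo the globally solvable ones. They proved that
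its dimension is finite ([vdP-R], Theorem 6.1) and computed it in abelian and in
regular singular cases. We determine how far their theorem extends to several
variables.

Let $K\supset\C$ be a finitely generated field of transcendence degree
$n\geq 1$. A differential module $M$ over $K$ is a finite dimensional vector
space with an integrable connection, and $H^i(K,M)$ is the cohomology of its de
Rham complex. If $\partial_1,\dots,\partial_n$ are the partial derivatives for a
transcendence basis, then $H^1$ and $H^n$ contain the obstructions to solving,
in $M$, the equations
\[\partial_1y=h_1,\ \dots,\ \partial_ny=h_n\quad
(\partial_jh_l=\partial_lh_j),\qquad\mbox{resp.}\qquad
\partial_1y_1+\cdots+\partial_ny_n=h.\]
A {\it place} $v$ is a discrete valuation of $K$, trivial on $\C$, whose residue
field $k(v)$ has transcendence degree $n-1$. Its completion is $K_v$. {\it We
define}
\[lgl^i(M)=lgl^i(K,M):=\ker\Big(H^i(K,M)\rightarrow\prod_vH^i(K_v,M)\Big).\]
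For $n=i=1$ this is $lgl(M)$. We prove the following.\\
* For every $M$ and $i\leq 2$ one has $\dim lgl^i(M)<\infty$ (Theorem 4.1).\\
* For every $M$ one has $lgl^i(M)=0$ if $i\leq 2$ and $i<n$ (Proposition 4.2 and
Theorem 5.4). The case $i=2$ rests on a Noether--Lefschetz theorem for
differential modules (Theorem 5.3).\\
* If $n\geq 3$, then every $K$ carries a module $M$ of rank one with
$\dim lgl^n(M)=\infty$ (Theorem 6.1). {\it Thus the finiteness theorem holds
over $K$ if and only if $n\leq 2$}.\\
* After a very general twist, a regular singular module has $lgl^i=0$ for all
$i<n$ and $\dim lgl^n<\infty$ (Theorem 7.1).\\

This decides vanishing and finiteness for both types of equations above, and in
all degrees if $n\leq 3$. The range $3\leq i<n$ remains open for general $M$
(Remark 7.2).

Two cases were understood before. For $n=1$, the space $lgl(M)$ is the first
cohomology group of the middle extension of $M$, and Deligne's index formula
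gives its dimension for every $M$ (see [K2], Section 2.9 and [F-G], Section 7).
For the trivial module, $lgl^n$ is the unramified cohomology of a smooth
projective model. On a surface its dimension is $b_2-\rho$, by Picard and
Lefschetz (see [H-A]). On a threefold it maps onto the Griffiths group tensored
with $\C$ by [B-O], so that Clemens' theorem [Cl] makes it infinite dimensional
for a very general quintic. Theorem 6.1 does not use these results. Its equation
is a twisted form of Picard's problem on the exactness of rational functions
(see [C-C-W]).

The vanishing of $lgl^1$ follows quickly from a known Lefschetz theorem (compare
[H-T]). The new points are the results in degree two for arbitrary, possibly
irregular, modules and the results in the top degree.

\section{On the cohomology of connections}

A {\it connection} on a smooth complex variety $U$ is an algebraic vector bundle
$M$ with an integrable connection. Nothing is assumed at infinity. Pull-backs of
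$M$ are again written $M$, and $H^i(U,M)$ is algebraic de Rham cohomology. A
differential module over $K$ comes from a connection on some smooth affine $U$
with function field $K$, and $H^i(K,M)$ is the direct limit of the $H^i(U',M)$
over the dense open $U'\subset U$. The facts below belong to the theory of
holonomic $\mathcal{D}$-modules, see [H-T-T], Chapters 1--3.

\begin{fact}
The spaces $H^i(U,M)$ have finite dimension. For a smooth closed $Z\subset U$ of
pure codimension $c$ there is the exact Gysin sequence
\[H^{i-2c}(Z,M)\rightarrow H^i(U,M)\rightarrow H^i(U\setminus Z,M)
\rightarrow H^{i-2c+1}(Z,M).\]
It is compatible with restriction to open subsets and to smooth subvarieties
transversal to $Z$. For $c=1$ the last map is the residue.
\end{fact}

By stratifying a closed subset one obtains two consequences.\\
(a) $H^i(U,M)\rightarrow H^i(K,M)$ is bijective for $i=0$ and injective for
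$i=1$.\\
(b) Removing a closed subset of codimension $\geq 2$ does not change $H^i(U,M)$
for $i\leq 2$.

By (b), a prime divisor $W\subset U$ and a horizontal section $s$ of $M$ on its
smooth locus $W_{reg}$ have a Gysin class $[W,s]\in H^2(U,M)$. Let $NS(U,M)$ be
the span of these classes. The Gysin sequence shows that
\begin{equation}\label{NS}
NS(U,M)=\ker\big(H^2(U,M)\rightarrow H^2(K,M)\big).
\end{equation}
Let $Y\subset U$ be a smooth divisor such that $W\cap Y$ is generically reduced
of codimension 2, with components $D_j$. Then $[W,s]$ restricts on $Y$ to
$\sum_j[D_j,s]$. Indeed, by (b) one may remove the singular loci of $W$ and of
$W\cap Y$, and then the intersection is transversal.

\begin{fact}[weak Lefschetz]
Let $U\subset\PP^N$ be smooth, affine and locally closed, of dimension
$n\geq 2$. For a general hypersurface $Y$ of given degree, the map
$H^i(U,M)\rightarrow H^i(U\cap Y,M)$ is injective for $i<n$.
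\end{fact}

We recall the argument (compare [Be], Lemma 3.3), since $M$ may be irregular.
Let $j:U\rightarrow\PP^N$, $\iota:Y\rightarrow\PP^N$ and
$u:\PP^N\setminus Y\rightarrow\PP^N$ be the inclusions. As $j$ is affine,
$\mathcal{N}=j_*M[n]$ is a holonomic module, and
$H^k(\PP^N,\mathcal{N})=H^{k+n}(U,M)$. A general $Y$ is non-characteristic for
$\mathcal{N}$. Hence $\iota^*\mathcal{N}\cong\iota^!\mathcal{N}[2]$, and base
change gives $H^k(Y,\iota^*\mathcal{N})=H^{k+n}(U\cap Y,M)$. The space
$H^k(\PP^N,u_!u^*\mathcal{N})$ is dual to the cohomology in degree $-k$ of a
holonomic module on the affine variety $\PP^N\setminus Y$, so it vanishes for
$k<0$. Now use the triangle
$u_!u^*\mathcal{N}\rightarrow\mathcal{N}\rightarrow\iota_*\iota^*\mathcal{N}$.

\section{Formal differential equations}

The derivations of $K$ extend continuously to $K_v$, and $H^i(K_v,M)$ denotes
the cohomology of $K_v\otimes_K\Omega^\bullet_K\otimes_KM$. The image of a class
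$\alpha$ in this space is written $\alpha_v$.

\begin{lemma}
Let $M$ be a connection on a smooth variety $U$ with function field $K$.\\
{\rm (1)} Let $v$ be the place of a smooth prime divisor $D\subset U$ with local
equation $t$. Then
\[H^i(K_v,M)=H^i(k(v),M)\oplus\frac{dt}{t}\wedge H^{i-1}(k(v),M).\]
For $\alpha\in H^i(U\setminus D,M)$, the second component of $\alpha_v$ is given
by the residue. For $\alpha\in H^i(U,M)$ it is zero, and the first component is
the restriction of $\alpha$ to the generic point of $D$.\\
{\rm (2)} If $\alpha\in H^n(U,M)$, then $\alpha_v=0$ for every place $v$ having
a centre on $U$.
\end{lemma}
\begin{proof}
(1) Complete $t$ to local coordinates. Then $K_v=k(v)((t))$, where $k(v)$ is the
kernel of $\partial_t$. As $M$ has no pole along $D$, one has
$K_v\otimes M=\overline{M}((t))$ with $\overline{M}=\ker\partial_t$, and
$\overline{M}$ is the restriction of $M$ to $k(v)$. The other derivations act on
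the coefficients. The cokernel of $\partial_t$ is $t^{-1}\overline{M}$, and the
inclusion of $\overline{M}\oplus\frac{dt}{t}\overline{M}$, tensored with
$\Omega^\bullet_{k(v)}$, in the de Rham complex is a quasi-isomorphism. The
polar parts along $D$ are unchanged by completion, so the second component is
the residue.

(2) The place $v$ belongs to a smooth divisor on a smooth $U'$ mapping
birationally to $U$. Apply (1) on $U'$ and use $H^n(k(v),M)=0$.
\end{proof}

\begin{lemma}
Let $L\supset K$ be a finite extension. Then $H^i(K,M)\rightarrow H^i(L,M)$ is
injective, and $lgl^i(K,M)$ is the preimage of $lgl^i(L,M)$.
\end{lemma}
\begin{proof}
The places of $L$ are the extensions $w$ of the places $v$ of $K$. The traces
for $L/K$ and $L_w/K_v$ commute with the derivations. Hence
$H^i(K,M)\rightarrow H^i(L,M)$ and all maps $H^i(K_v,M)\rightarrow H^i(L_w,M)$
are injective.
\end{proof}

\section{Global differential equations}

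Let $U$ be any smooth affine variety with function field $K$ on which $M$ is a
connection.

\begin{theorem}
For $i\leq 2$, the space $lgl^i(M)$ lies in the image of $H^i(U,M)$ and so has
finite dimension. In particular, for $n\leq 2$ all $lgl^i(M)$ have finite
dimension.
\end{theorem}
\begin{proof}
Represent $\alpha\in lgl^i(M)$ on the complement of a reduced divisor
$D\subset U$, and let $Z$ be the singular locus of $D$. By Lemma 3.1, the
residue of $\alpha$ in $H^{i-1}(D\setminus Z,M)$ vanishes at the generic points
of $D$. Since $i-1\leq 1$, it is zero by (a). Hence $\alpha$ comes from
$H^i(U\setminus Z,M)$, which is $H^i(U,M)$ by (b).
\end{proof}

\begin{proposition}
One has $lgl^0(M)=0$, and $lgl^1(M)=0$ if $n\geq 2$.
\end{proposition}
\begin{proof}
The first statement is clear. Let $n\geq 2$ and let $\alpha\in H^1(U,M)$
represent an element of $lgl^1(M)$. Take a general hyperplane section $U\cap Y$.
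By Lemma 3.1, $\alpha$ vanishes at its generic point, and by (a) it vanishes on
$U\cap Y$. Fact 2.2 yields $\alpha=0$.
\end{proof}

In degree two this argument only places the restriction of $\alpha$ in
$NS(U\cap Y,M)$. One has to show that the divisors of $U\cap Y$ which carry
horizontal sections produce no new classes.

\section{Horizontal sections on a general hypersurface}

We start with a Bertini theorem. For subvarieties of $\PP^N$ it is contained in
[Ben]. We need it for coverings as well. The use of tangent hypersurfaces in the
proof is as in [Ji], Section 2.

\begin{lemma}
Let $\phi:W\rightarrow\PP^N$ be a quasi-finite morphism, with $W$ an irreducible
variety of dimension $m\geq 2$, and let $d\geq 3$. Call a hypersurface $Y$ of
degree $d$ {\em good} if $\phi^{-1}(Y)$ is irreducible and generically reduced
of dimension $m-1$. The other $Y$ form a constructible subset of codimension
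$\geq 2$ in $|\mathcal{O}(d)|$.
\end{lemma}
\begin{proof}
Constructibility is standard. Let $W^o\subset W$ be a smooth dense open subset
on which $\phi$ is an immersion. To contain a given variety of positive
dimension imposes at least $d+1$ conditions on $Y$. So, outside codimension 2,
$Y$ contains neither $\phi(W)$ nor the image of an $(m-1)$-dimensional component
of $W\setminus W^o$. Then $\phi^{-1}(Y)\cap W^o$ is dense in $\phi^{-1}(Y)$.
Hence we may suppose $W=W^o$.

Now $W$ is open in the normalization $\overline{W}$ of $\overline{\phi(W)}$ in
$\C(W)$, and $\phi$ extends to a finite map on $\overline{W}$. Choose a Whitney
stratification of $\overline{W}$, with open stratum $W$, such that the strata
are irreducible and $\phi$ is an immersion on each of them. For a point $w$ of a
stratum $S$, let $\Lambda_w$ be the linear system of the $Y$ which pass through
$\phi(w)$ and are not transversal to $S$ at $w$. It has codimension $\dim S+1$.
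So the closure $\Delta_S$ of $\bigcup_{w\in S}\Lambda_w$ is an irreducible proper
subset of $|\mathcal{O}(d)|$.

Over the complement of all $\Delta_S$, the $\phi^{-1}(Y)\cap W$ are smooth and
form a topologically locally trivial family, by Thom's first isotopy lemma (see
[G-M]). The general member is non empty and connected by Bertini's theorem
([Jo], Theorem 6.3). Hence all these $Y$ are good.

The system $\Lambda_w$ contains all hypersurfaces singular at $\phi(w)$. As
$d\geq 3$, these define an embedding of $\PP^N\setminus\{\phi(w)\}$. By
Bertini's theorem, applied away from the finite set $\phi^{-1}(\phi(w))$, the
general member of $\Lambda_w$ is good. So the good $Y$ are dense in $\Delta_S$.
By constructibility, the others lie in a proper closed subset of $\Delta_S$.
\end{proof}

Let $X\subset\PP^N$ be a smooth, projectively normal model of $K$, and let
$U\subset X$ be an affine open subset on which $M$ is a connection. Fix a
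countable algebraically closed field $k\subset\C$ over which these are defined.
For an irreducible closed $W\subset U$, let $\delta(W)$ be the transcendence
degree over $k$ of the field of definition of $W$.

Let $\pi:\mathbb{M}\rightarrow U$ be the total space of $M$. We call an
irreducible closed subvariety $Z\subset\mathbb{M}$ {\it flat} if the
tautological section $\sigma$ of $\pi^*M$ is horizontal on $Z_{reg}$. Then $\pi$
is an immersion on $Z_{reg}$, and $W=\overline{\pi(Z)}$ has the same dimension
as $Z$. Thus $Z$ is the graph of a multivalued algebraic solution of $M$ on $W$.
This solution continues along every path in $W_{reg}$, and distinct branches
have distinct values at every point. Therefore {\it $Z\cap\pi^{-1}(W_{reg})$ is
a connected finite \'etale covering of $W_{reg}$}.

The next lemma says that maximal flat subvarieties have few moduli. The idea of
joining the subvarieties through a point is familiar from Shafarevich maps [Ko].

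\begin{lemma}
Let $Z\subset\mathbb{M}$ be a maximal flat subvariety and
$W=\overline{\pi(Z)}$. Then $\delta(W)\leq n-\dim W$.
\end{lemma}
\begin{proof}
Spread $Z$ out. One finds a smooth irreducible $k$-variety $T$, a point
$t_0\in T(\C)$ which is generic over $k$, and a locally closed
$\cZ\subset\mathbb{M}\times T$, defined over $k$, such that
$p:\cZ\rightarrow T$ is smooth with irreducible fibres $Z_t$ and $Z_{t_0}$ is
dense in $Z$. Write $q:\cZ\rightarrow U$ for the projection. We may shrink $T$
and $\cZ$ over $k$, because every dense open $k$-subset of $\cZ$ meets
$Z_{t_0}$.

Put $F=k(T)$ and $L=k(\cZ)$. Let $V\subset L\otimes M$ be the $F$-vector space
of the elements killed by ${\rm Der}(L/F)$. It contains $\sigma$. Since $F$ is
algebraically closed in $L$, the map $L\otimes_FV\rightarrow L\otimes M$ is
injective. A lift to $L$ of a derivation of $F$ normalizes ${\rm Der}(L/F)$, and
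so it preserves $V$. Thus $V$ is a differential module over $F$, and
$L\otimes_FV$ is a submodule of $L\otimes M$. After shrinking, $V$ is a
connection on $T$, $\sigma$ is a section of $V$, and $p^*V$ is a horizontal
subbundle of $q^*M$.

Let $c(t)$ be the Chow point of the closure of $q(Z_t)$ in $X$. After shrinking,
$c$ is a morphism. Its image has dimension $\delta(W)$, and the image of
$(q,c\circ p)$ has dimension $\delta(W)+\dim W$. Suppose that this exceeds $n$.
Then, on a dense open $k$-subset of $\cZ$, the map $q$ has constant rank and
$\ker dq\not\subset\ker d(c\circ p)$. Take $z\in Z_{t_0}$ in this subset. There
is a smooth irreducible curve $\Gamma$ through $z$ on which $q$ is constant and
$c\circ p$ is not.

On $\Gamma$ the connection $q^*M$ is trivial. Hence its subconnection $p^*V$ is
trivial on $\Gamma$, and the value of $\sigma$ at $z$ extends to a horizontal
section of $p^*V|_\Gamma$. This is the pull-back of $V$ under
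$\Gamma\rightarrow T$. So we obtain a horizontal section of $M$ on the
irreducible variety $\cZ\times_T\Gamma$, which equals $\sigma$ on the fibre
$Z_{t_0}$ above $z$. The closure of its image in $\mathbb{M}$ is flat and
contains $Z$. It is larger than $Z$, because $c\circ p$ is not constant on
$\Gamma$. This is a contradiction.
\end{proof}

The horizontal sections of $M$ over the algebraic closure of $K$ form a finite
dimensional $\C$-vector space. So, after a finite extension of $K$, the
following holds.\\
$(*)$ {\it Every horizontal section of $M$ over a finite extension of $K$ lies
in $M$}.

\begin{theorem}[Noether--Lefschetz for differential modules]
Suppose $n\geq 3$ and $(*)$. Let $Y\subset\PP^N$ be a very general hypersurface
of degree $4$. Let $D$ be a prime divisor of $U\cap Y$ and $s$ a horizontal
section of $M$ on $D_{reg}$. Then at least one of the following holds.\\
{\rm (i)} $s$ extends to a horizontal section on $U$.\\
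{\rm (ii)} There is a prime divisor $W\subset U$ such that $W\cap Y$ is
generically reduced with support $D$, and $s$ extends to a horizontal section on
$W_{reg}$.\\
Moreover, the restriction $NS(U,M)\rightarrow NS(U\cap Y,M)$ is surjective.
\end{theorem}
\begin{proof}
Put $r=\dim|\mathcal{O}(4)|$. We take $Y$ generic over $k$, which means that its
point in $|\mathcal{O}(4)|$ has transcendence degree $r$ over $k$. The closure
of the graph of $s$ is flat of dimension $n-2$. Choose a maximal flat $Z$
containing it, and put $W=\overline{\pi(Z)}\supset D$.\\

\noindent (1) {\it Suppose $\dim W=n-2$}. Then $W=D$, and $\delta(D)\leq 2$ by
Lemma 5.2. As $\dim D\geq 1$, the quartics containing $D$ form a linear space of
dimension $\leq r-5$, defined over the field of definition of $D$. It contains
$Y$. This gives $r\leq 2+(r-5)$, so the case does not occur.\\

\noindent (2) {\it Suppose $\dim W=n$}. By $(*)$ and (a), $Z$ is the graph of a
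horizontal section on $U$, and (i) holds.\\

\noindent (3) {\it Suppose $\dim W=n-1$}. By Lemma 5.2, $W$ is defined over an
algebraically closed field $k_1\subset\C$ of transcendence degree $\leq 1$ over
$k$. The finite \'etale covering $Z^o=Z\cap\pi^{-1}(W_{reg})$ of $W_{reg}$ is
isomorphic to a covering defined over $k_1$. Indeed, in characteristic 0 the
\'etale fundamental group is invariant under extension of an algebraically
closed base field ([SGA1], XIII 4.6).

Apply Lemma 5.1 to $W\rightarrow\PP^N$ and to $Z^o\rightarrow\PP^N$. The
closures of the two exceptional sets are defined over $k_1$ and have dimension
$\leq r-2$. The point $Y$ has transcendence degree $\geq r-1$ over $k_1$, so it
is good for both maps.

It follows that $W\cap Y$ is generically reduced with support $D$. In
particular, $W$ is smooth at the generic point of $D$. It also follows that the
preimage of $D\cap W_{reg}$ in $Z^o$ is irreducible. Over a dense open subset of
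$D$ this preimage contains the graph of $s$, so it has degree 1 over $D$. Hence
the covering $Z^o\rightarrow W_{reg}$ has degree 1, and (ii) holds.\\

It remains to lift the generators $[D,s]$ of $NS(U\cap Y,M)$. In case (ii),
$[D,s]$ is the restriction of $[W,s]$. In case (i) we use the Noether--Lefschetz
theorem for divisors, in the form [Ji], Theorem 1.1: if $\dim X\geq 3$ and $Y$
is very general of degree 4, then ${\rm Pic}(X)\rightarrow{\rm Pic}(X\cap Y)$ is
surjective up to torsion. So there are an integer $l>0$, smooth prime divisors
$W_1,W_2\subset X$ which meet $U$ and are transversal to $X\cap Y$, and a
rational function $h$ on $X\cap Y$ with divisor
$l\overline{D}-(W_1\cap Y)+(W_2\cap Y)$. The residues of the closed form
$s\,dh/h$ have Gysin image zero. Therefore $l[D,s]$ is the restriction of
$[W_1\cap U,s]-[W_2\cap U,s]$.
\end{proof}

\begin{theorem}
If $n\geq 3$, then $lgl^2(M)=0$ for every differential module $M$ over $K$.
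\end{theorem}
\begin{proof}
By Lemma 3.2 we may suppose $(*)$. By Theorem 4.1, an element of $lgl^2(M)$ is
represented by some $\alpha\in H^2(U,M)$. Take $Y$ as in Theorem 5.3 and Fact
2.2. Lemma 3.1, for the place of $U\cap Y$, and (\ref{NS}) show that $\alpha$
restricts to an element of $NS(U\cap Y,M)$. This element is the restriction of
some $\beta\in NS(U,M)$. Since $2<n$, Fact 2.2 gives $\alpha=\beta$. By
(\ref{NS}), the image of $\alpha$ in $H^2(K,M)$ is zero.
\end{proof}

The condition $i<n$ in Proposition 4.2 and Theorem 5.4 is needed. For the
trivial module, $\dim lgl^1=2g$ on a curve of genus $g$ and
$\dim lgl^2=b_2-\rho$ on a surface.

\section{Modules of rank one with $\dim lgl^n(M)=\infty$}

Let $n\geq 3$ and $m=n-2$. Consider $K_0=\C(x,y_1,\dots,y_m,z)$ and
\[f=x^3+x+z^2\prod_{j=1}^m(y_j^3+y_j).\]
Let $\theta\in\C(t)$ be either $1$ or $\lambda/t$ with
$\lambda\in\C\setminus\mathbb{Q}$. Define $M=K_0e$ by
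$\nabla e=\theta(f)\,df\otimes e$. Thus $e$ stands for $\exp(f)$ or for
$f^\lambda$.

\begin{theorem}
The space $lgl^n(K_0,M)$ has infinite dimension. Hence every function field $K$
in $n\geq 3$ variables carries a differential module of rank one with
$\dim lgl^n=\infty$. This module can be chosen exponential, and it can be chosen
regular singular.
\end{theorem}

As in Griffiths' construction of cycles [G], we use a pencil. Infinitely many of
its fibres have extra divisor classes, and each of them produces an equation.
The twist by $e$ is what makes the independence of these equations easy to
prove.

\begin{proof}
A transcendence basis makes $K$ a finite extension of $K_0$. So the second
statement follows from the first one and Lemma 3.2.\\

\noindent {\it Description of the pencil}. Adjoin $w_j$ with
$w_j^2=y_j^3+y_j$ to $K_0$, and call the resulting field $K_1$. Put $t=f$ and
$u=zw_1\cdots w_m$. Then $u^2=t-x^3-x$. Let $S\subset\mathbb{A}^1$ be given by
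$t(27t^2+4)\neq 0$. Then $K_1$ is the function field of the smooth projective
family $\cX\rightarrow S$ with fibres
\[\cX_t=E_t\times E^m,\qquad E_t:\ u^2=t-x^3-x,\qquad E:\ w^2=y^3+y,\]
and $M$ is a connection on $\cX$. Put $P=\C(t)$ and
$\omega=\frac{dy_1}{w_1}\wedge\cdots\wedge\frac{dy_m}{w_m}$.

Let $\cH$ be the Gauss--Manin connection on $H^1(E_t)$, and write $\cH_P$ for
the corresponding module over $P$, with operator $\partial$. It has the basis
$\eta_0=dx/u$, $\eta_1=x\,dx/u$. It is irreducible, because $j(E_t)$ is not
constant and so the monodromy group has finite index in
${\rm SL}_2(\mathbb{Z})$.

Write $\partial\eta_i=\sum_la_{il}\eta_l$. As absolute forms, the $\eta_i$
satisfy $d\eta_i=dt\wedge(\sum_la_{il}\eta_l+dh_i)$ for some $h_i\in K_1$.
Replace $\eta_i$ by $\eta_i+h_idt$. Then
$d\eta_i=dt\wedge\sum_la_{il}\eta_l$, and every $\xi=\xi_0\eta_0+\xi_1\eta_1$
with $\xi_i\in P$ satisfies
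\begin{equation}\label{chain}
\nabla(e\,\xi\wedge\omega)=e\,dt\wedge(\partial+\theta)\xi\wedge\omega.
\end{equation}
So $\xi\mapsto e\,dt\wedge\xi\wedge\omega$ defines a map
$\Phi:\cH_P/(\partial+\theta)\cH_P\rightarrow H^n(K_1,M)$.\\

\noindent (1) {\it Claim}: $\Phi$ is injective.\\
Let $\mathcal{R}=\Omega^{n-1}_{K_1/P}/d\Omega^{n-2}_{K_1/P}$, with its
Gauss--Manin operator $\partial$. Then
$H^n(K_1,M)=\mathcal{R}/(\partial+\theta)\mathcal{R}$, and $\Phi$ is induced by
the horizontal map $\cH_P\rightarrow\mathcal{R}$, $\xi\mapsto\xi\wedge\omega$. A
non zero holomorphic form on a smooth projective variety is not exact on any
dense Zariski open subset ([D2], Section 3.2). So $\eta_0$ has a non zero image.
By irreducibility, $\cH_P$ embeds in $\mathcal{R}$.

The module $\mathcal{R}$ is the union of the images of the Gauss--Manin modules
of the affine open subsets of the generic fibre. These have finite dimension and
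are regular singular with rational exponents ([K1], Section 14). Hence
$\mathcal{R}/\cH_P$ is also a union of such modules. A non zero element killed
by $\partial+\theta$ would span a submodule which is irregular at $\infty$ (for
$\theta=1$) or has the exponent $-\lambda$ at $0$ (for $\theta=\lambda/t$). So
$\partial+\theta$ is injective on $\mathcal{R}/\cH_P$, and the snake lemma
proves the claim.\\

\noindent {\it Description of the classes}. Let $I$ be the set of the $c\in S$
for which there is an isogeny $\psi_c:E_c\rightarrow E$. It is infinite, since
$j(E_t)$ is not constant. For $c\in I$, let $\gamma_c\in H^1(E_c,\C)$ be the non
zero class of the antiholomorphic form $\psi_c^*(\overline{dy/w})$.

The curve $E$ has complex multiplication, so $E_c\times E$ has Picard number
$4=h^{1,1}$. Therefore the class $\gamma_c\wedge dy_1/w_1$, which has type
$(1,1)$, is a linear combination of Chern classes of line bundles. Line bundles
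are locally trivial. Thus {\it $\gamma_c\wedge\omega\in H^{n-1}(\cX_c,\C)$
vanishes on a Zariski neighbourhood of any given point of $\cX_c$}.

Choose a section $\tilde{\gamma}_c$ of $\cH$ on $S$ with value $\gamma_c$ at
$c$, and put $\xi_c=\tilde{\gamma}_c/(t-c)$. The $\xi_c$ are linearly
independent modulo $(\partial+\theta)\cH_P$. Indeed, by Lemma 3.1 the residue at
$c$ is defined on this quotient. It sends $\xi_c$ to $\gamma_c$ and the other
$\xi_{c'}$ to $0$.\\

\noindent (2) {\it Claim}: $\Phi(\xi_c)_v=0$ for every place $v$ of $K_1$ with a
centre on $\cX$.\\
The forms $e\,dt\wedge\Omega^{\bullet-1}_{\cX/S}$ are a subcomplex of the de
Rham complex of $M$. The section $\tilde{\gamma}_c\wedge\omega$ is a class in
the relative de Rham cohomology of $\cX/S$. Multiplying it by $e\,dt/(t-c)$, one
obtains a class in $H^n(\cX\setminus\cX_c,M)$ which represents $\Phi(\xi_c)$.
Its residue along $\cX_c$ is $e\,\gamma_c\wedge\omega$.

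Every point of $\cX$ has an open neighbourhood $A$ such that this residue
vanishes on $A\cap\cX_c$. By the Gysin sequence, $\Phi(\xi_c)$ comes from
$H^n(A,M)$. Choose $A$ meeting the centre of $v$ and apply Lemma 3.1 (2).\\

\noindent (3) Since $\cX\rightarrow S$ is proper, every other place $v$ of $K_1$
lies above one of the four points $b\in\PP^1\setminus S$. Then $K_{1,v}$
contains the completion $P_b$, and (\ref{chain}) holds for $\xi_i\in P_b$. So
$\Phi(\xi)_v=0$ as soon as $\xi\in(\partial+\theta)(P_b\otimes\cH_P)$.

The cokernel of $\partial+\theta$ on $P_b\otimes\cH_P$ has the same dimension as
its kernel (Malgrange, see [vdP-R], Corollary 4.1), and so has dimension
$\leq 2$. Hence a subspace $\Xi$ of codimension $\leq 8$ in the span of the
$\xi_c$ satisfies all four conditions. By (1) and (2), $\Phi(\Xi)$ is an
infinite dimensional subspace of $lgl^n(K_1,M)$.\\

\noindent (4) One has $uw_1\cdots w_m=z\prod_j(y_j^3+y_j)
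=\frac{1}{2}\,\partial f/\partial z$, and therefore
\[dt\wedge\eta_i\wedge\omega=\pm 2x^i\,dx\wedge dy_1\wedge\cdots\wedge
dy_m\wedge dz.\]
So $\Phi(\Xi)$ comes from $H^n(K_0,M)$. By Lemma 3.2 it lies in $lgl^n(K_0,M)$.
\end{proof}

\begin{example}
Let $f=x^3+x+z^2(y^3+y)$, and consider over $\C(x,y,z)$ the equations
\[(\partial_x+f_x)A+(\partial_y+f_y)B+(\partial_z+f_z)C=a(f)+x\,b(f),
\qquad a,b\in\C(t).\]
{\rm The proof gives an infinite dimensional space of pairs $(a,b)$ for which
there is a solution $(A,B,C)$ at every place, while a rational solution exists
only for $a=b=0$.}
\end{example}

\section{Regular singular differential equations}

The modules $K_0f^\lambda$ of Section 6 are twisted along one function. A very
general twist along $n$ independent functions restores finiteness. Fix a
transcendence basis $z_1,\dots,z_n$ of $K$. For $\lambda\in\C^n$, let
$M_\lambda$ be $M$ with the connection $\nabla+\sum\lambda_j\,dz_j/z_j$.

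\begin{theorem}
Suppose that $M$ is regular singular, or that $n\leq 3$. For $\lambda$ outside a
countable union of proper analytic subsets of $\C^n$, one has
$lgl^i(M_\lambda)=0$ for all $i<n$ and $\dim lgl^n(M_\lambda)<\infty$.
\end{theorem}
\begin{proof}
Choose a smooth affine $U$ on which $M$ is a connection and on which the $z_j$
define an \'etale map to $\mathbb{G}_m^n$. The analytic solutions of $M_\lambda$
form a local system $\mathcal{L}\otimes\chi$, where $\mathcal{L}$ belongs to $M$
and $\chi=\exp(-2\pi i\lambda)$ is a character of $\pi_1(\mathbb{G}_m^n)$.

Let $Z\subset U$ be smooth, irreducible, affine and locally closed. The $\chi$
with $H^j(Z,\mathcal{L}\otimes\chi)\neq 0$ for some $j<\dim Z$ form a closed
subset $B_Z$ of $(\C^*)^n$. The map $Z\rightarrow\mathbb{G}_m^n$ is affine and
quasi-finite, so the direct image of $\mathcal{L}[\dim Z]$ is perverse. A
perverse sheaf on a torus, twisted by a general character, has cohomology only
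in degree 0 ([G-L], and [L-M-W] for complex coefficients). Hence $B_Z$ is a
proper subset.

The set $B_Z$ depends only on $\dim Z$, a finite complex homotopy equivalent to
$Z$, and the homomorphism $\pi_1(Z)\rightarrow\pi_1(U)$. So there are only
countably many sets $B_Z$. Take $\chi$ outside all of them. For regular singular
$M$, Deligne's comparison theorem ([D1], II 6.2) gives
\begin{equation}\label{van}
H^j(Z,M_\lambda)=0\quad\mbox{for all such }Z\mbox{ and all }j<\dim Z.
\end{equation}
For arbitrary $M$ this holds for $j=0$, since algebraic solutions are analytic.

If $M$ is regular singular, then (\ref{van}) for the open subsets of $U$ gives
$H^i(K,M_\lambda)=0$ for $i<n$. If $n\leq 3$, then $lgl^i(M_\lambda)=0$ for
$i<n$ by Proposition 4.2 and Theorem 5.4.

Represent $\alpha\in lgl^n(M_\lambda)$ on the complement of a divisor
$D\subset U$. Its residue vanishes on a smooth dense open subset of $D$. So
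$\alpha$ extends to the complement of a closed subset of codimension $\geq 2$.
Divide this subset into smooth affine strata, and add them in order of
decreasing dimension. The obstruction to extending $\alpha$ across a stratum $Z$
of codimension $c\geq 2$ lies in $H^{n+1-2c}(Z,M_\lambda)$. Here
$n+1-2c<n-c=\dim Z$, and $n+1-2c\leq 0$ if $n\leq 3$. So the obstruction
vanishes by (\ref{van}). Thus $\alpha$ comes from the finite dimensional space
$H^n(U,M_\lambda)$.
\end{proof}

\begin{remark} The remaining degrees.\\ {\rm
The above results suggest that $lgl^i(M)=0$ for every $M$ and every $i<n$. For
$3\leq i<n$ we have proved this only for the modules of Theorem 7.1, and we know
no counterexample. The first open case is $i=3$, $n=4$. For the trivial module,
an element of $lgl^3$ determines by [B-O] a class in the Griffiths group of the
cycles of codimension 2, tensored with $\C$, which vanishes on every smooth
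divisor. One would like to conclude that this class is zero. That is a Lefschetz
property for cycles of the kind conjectured by Nori [N], and we have not been
able to prove it.}
\end{remark}

\bigskip

{\bf References}\\
\noindent [Be] A.~Beilinson -- {\it On the derived category of perverse sheaves}
-- Lecture Notes in Math. 1289, 27--41, 1987.\\
\noindent [Ben] O.~Benoist -- {\it Le th\'eor\`eme de Bertini en famille} --
Bull. Soc. Math. France 139, 2011; arXiv:0911.1118.\\
\noindent [B-O] S.~Bloch and A.~Ogus -- {\it Gersten's conjecture and the
homology of schemes} -- Ann. Sci. \'Ecole Norm. Sup. 7, 181--201, 1974.\\
\noindent [C-C-W] S.~Chen, D.A.~Cox and Y.~Wang -- {\it Symbolic integration of
differential forms: from Abel to Zeilberger} -- arXiv:2601.00721.\\
\noindent [Cl] H.~Clemens -- {\it Homological equivalence, modulo algebraic
equivalence, is not finitely generated} -- Publ. Math. IH\'ES 58, 19--38,
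1983.\\
\noindent [D1] P.~Deligne -- {\it \'Equations diff\'erentielles \`a points
singuliers r\'eguliers} -- Lecture Notes in Math. 163, 1970.\\
\noindent [D2] P.~Deligne -- {\it Th\'eorie de Hodge II} -- Publ. Math. IH\'ES
40, 5--57, 1971.\\
\noindent [F-G] E.~Frenkel and B.~Gross -- {\it A rigid irregular connection on
the projective line} -- Ann. of Math. 170, 1469--1512, 2009.\\
\noindent [G] P.~Griffiths -- {\it On the periods of certain rational integrals
I, II} -- Ann. of Math. 90, 460--541, 1969.\\
\noindent [G-L] O.~Gabber and F.~Loeser -- {\it Faisceaux pervers
$\ell$-adiques sur un tore} -- Duke Math. J. 83, 501--606, 1996.\\
\noindent [G-M] M.~Goresky and R.~MacPherson -- {\it Stratified Morse Theory} --
Springer Verlag, 1988.\\
\noindent [H-A] W.V.D.~Hodge and M.F.~Atiyah -- {\it Integrals of the second
kind on an algebraic variety} -- Ann. of Math. 62, 56--91, 1955.\\
\noindent [H-T] H.~Hu and J.-B.~Teyssier -- {\it Cohomological boundedness for
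flat bundles on surfaces and applications} -- arXiv:2204.14230.\\
\noindent [H-T-T] R.~Hotta, K.~Takeuchi and T.~Tanisaki -- {\it D-Modules,
Perverse Sheaves, and Representation Theory} -- Progress in Math. 236, 2008.\\
\noindent [Ji] L.~Ji -- {\it The Noether--Lefschetz theorem in arbitrary
characteristic} -- J. Algebraic Geom. 33, 2024; arXiv:2107.12962.\\
\noindent [Jo] J.-P.~Jouanolou -- {\it Th\'eor\`emes de Bertini et applications}
-- Progress in Math. 42, 1983.\\
\noindent [K1] N.M.~Katz -- {\it Nilpotent connections and the monodromy
theorem} -- Publ. Math. IH\'ES 39, 175--232, 1970.\\
\noindent [K2] N.M.~Katz -- {\it Exponential Sums and Differential Equations} --
Ann. of Math. Studies 124, 1990.\\
\noindent [Ko] J.~Koll\'ar -- {\it Shafarevich maps and plurigenera of algebraic
varieties} -- Invent. Math. 113, 177--215, 1993.\\
\noindent [L-M-W] Y.~Liu, L.~Maxim and B.~Wang -- {\it Mellin transformation,
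propagation, and abelian duality spaces} -- Adv. Math. 335, 231--260, 2018.\\
\noindent [N] M.V.~Nori -- {\it Algebraic cycles and Hodge theoretic
connectivity} -- Invent. Math. 111, 349--373, 1993.\\
\noindent [SGA1] A.~Grothendieck et al. -- {\it Rev\^etements \'etales et groupe
fondamental} -- Lecture Notes in Math. 224, 1971.\\
\noindent [vdP-R] M.~van der Put and M.~Reversat -- {\it A local--global problem
for linear differential equations} -- arXiv:0711.0815.

\end{document}
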